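# The Power of Structural Break Tests with an Unknown Break Date

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines where a structural break is hardest to detect. We show that, at any fixed noncentrality, the local asymptotic power of the sup-Wald test falls strictly as the break moves away from the center of the trimming interval. This holds for every significance level, every trimming interval and any number of coefficients. It also holds for the exponential and average Wald tests under symmetric trimming. We then show that a single break at a trimming boundary is least favorable among all monotone coefficient paths of a given strength, which yields a sharp power guarantee. Finally, we show that searching over more dates strictly lowers this guarantee for the sup-Wald test, and that none of these tests is maximin.

## 1 Introduction

The textbook test for a structural break compares coefficients before and after a known date. In most applications the date is unknown. Policies are anticipated, reforms phase in, and relationships drift. Researchers therefore compute a Wald statistic at every candidate date and report the maximum (Quandt, 1960; Andrews, 1993) or an average (Andrews and Ploberger, 1994).

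The null distributions of these statistics are well understood. Much less is known about their power. It is often said that breaks near the middle of the sample are the easiest to find, and that searching over fewer dates improves power. To our knowledge, the support for these statements consists of simulations and approximations. The difficulty is that power is a boundary-crossing probability for a process whose mean has a kink at the break, and it has no closed form.

In this paper we (a) order the power function across all break dates, (b) find the least and most favorable monotone coefficient paths, and (c) establish how the lowest and highest power of the sup-Wald test depend on trimming. All of our results are exact statements about the standard limit experiment.

We begin with a single break. Its date affects power through two channels. First, a break of a given size has a smaller noncentrality when it splits the sample unevenly. Second, the date may matter even when the noncentrality is held fixed. The first channel is elementary. We show that the second also has a definite sign, and always favors central dates. The proof folds the Wald process at the midpoint between two dates and exchanges the two halves over a random interval.

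We next allow for gradual change and for several breaks in the same direction. A monotone path is a positive mixture of single breaks. We use this representation to bound its power from below by the power against one break. Combined with the first result, this reduces an infinite-dimensional worst-case calculation to a single alternative.

**Related Literature:** The closest paper is Andrews (1993), which derives the limit of the sup-Wald statistic under local alternatives and shows that its local power is nontrivial. Davies (1977) and Andrews and Ploberger (1994, 1995) study optimality and admissibility when a nuisance parameter appears only under the alternative. These results do not order the power of a given test across dates. James, James and Siegmund (1987) approximate the power of change-point tests, Andrews, Lee and Ploberger (1996) compare tests by simulation, and Kim and Perron (2009) compare them through Bahadur slopes. Anderson's (1955) inequality orders power as a given alternative is scaled up, but it does not compare different alternatives.

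Our questions parallel those that Bartholomew (1961) raised for the likelihood ratio test of ordered normal means. He conjectured that power is lowest when a single extreme mean differs from the others. We prove a result of that form for break tests. We do not settle his conjecture, which concerns a different statistic on a finite grid.

The proofs use several classical ideas. The time change to an Ornstein–Uhlenbeck process goes back to Anderson and Darling (1952). Exchanging two Markov paths after they meet is due to Karlin and McGregor (1959), and comparison across a reflection is the two-point method of Baernstein and Taylor (1976). We also use the first inequality of Griffiths (1967). Writing a monotone function as a mixture of steps is familiar from Abelson and Tukey (1963) and Yitzhaki (1996).

## 2 Motivating the Question from an Empirical Perspective

Consider a researcher who searches for a break between 15 and 85 percent of the way through her sample and does not reject stability. What has she ruled out?

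One answer is the power of the known-date test. If a break of standardized size $\delta$ occurs at the fraction $\pi_0$, that test has noncentrality $|\delta|^2\pi_0(1-\pi_0)$. A break at $\pi_0=0.15$ must therefore be about 40 percent larger than one at $\pi_0=0.5$ to be equally visible. This calculation ignores the search over dates.

A second answer is to simulate the test she actually used. She must then choose a date, and decide whether the change is abrupt or gradual. Without a result on the shape of the power function, no finite set of simulations gives a guarantee. Our results identify the one simulation that does.

## 3 Baseline Case: A Single Break

### 3.1 The Limit Experiment and the Power Function

Let $p\ge1$ be the number of coefficients being tested, and let $|\cdot|$ denote the Euclidean norm.

**Assumption 1 (Limit Experiment).** We observe $S(\pi)=B(\pi)+\int_0^\pi\eta(u)\,du$ for $\pi\in[0,1]$. Here $B$ is a standard Brownian motion in $\mathbb R^p$, and $\eta:[0,1]\to\mathbb R^p$ is bounded and measurable.

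The function $\eta$ is the local path of the coefficients in standard-error units. Under the null hypothesis it is constant. The Wald statistic for a break at $\pi$ is $|X|^2$, where

$$X=\frac{\pi S(1)-S(\pi)}{\sqrt{\pi(1-\pi)}}.$$

This is the limit that Andrews (1993) obtains for Wald, Lagrange multiplier and likelihood-ratio-type statistics. Our proofs use only Assumption 1.

We index dates by their log odds, $t=\log(\pi/(1-\pi))$, and write

$$X(t)=Z(t)+\mu(t),\qquad R(t)=|X(t)|.$$

The function $\mu$ is the mean of $X$. The process $Z$ is centered and Gaussian, with $\mathbb E[Z(t)Z(t')^\top]=e^{-|t-t'|/2}I_p$. It is a stationary Ornstein–Uhlenbeck process.

A single break is a path $\eta(u)=\delta\,\mathbf 1\{u>\pi_0\}$. In this case $\pi\int_0^1\eta-\int_0^\pi\eta=\delta\,(\min\{\pi,\pi_0\}-\pi\pi_0)$. If $s$ is the log odds of $\pi_0$, it follows that

$$\mu(t)=v\,e^{-|t-s|/2},\qquad v=\delta\sqrt{\pi_0(1-\pi_0)}.\tag{3.1}$$

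We call $\lambda=|v|^2$ the *noncentrality* of the break. Two breaks with the same $\lambda$ are equally easy to detect when their dates are known.

Let $J=[a,b]$, with $a<b$, be the trimming interval in log odds. Its center is $c=(a+b)/2$.

**Assumption C (Centered Test).** The test rejects when $T(R)>k$, and its null rejection probability is $\alpha\in(0,1)$. The statistic has one of the two forms

$$T(R)=\max_{t\in J}\,w(t)R(t)^2\qquad\text{or}\qquad T(R)=\int_J w(t)\,g(R(t))\,dt.$$

The weight $w$ is continuous and positive on $J$, and is a nonincreasing function of $|t-c|$. The function $g$ is continuous, strictly increasing and unbounded on $[0,\infty)$.

The sup-Wald test takes the first form with $w=1$, so it satisfies Assumption C for every trimming interval. The average and exponential Wald tests integrate $R^2$ and $\exp(R^2/2)$ with respect to $d\pi=\pi(1-\pi)\,dt$. They satisfy Assumption C under the usual symmetric trimming $\pi\in[\epsilon,1-\epsilon]$, for which $c=0$.

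### 3.2 How Does Power Depend on the Break Date?

Our first result orders all break dates, including those outside the trimming interval. Proofs are collected in Appendix A.

**Theorem 3.1.** *Under Assumptions 1 and C, power against a single break depends only on its date $s$ and its noncentrality $\lambda$. Denote it by $\beta(s,\lambda)$. For every $\lambda>0$:*

*(a) $\beta(s,\lambda)=\beta(2c-s,\lambda)$ for all $s\in\mathbb R$.*

*(b) $\beta(s,\lambda)$ is strictly decreasing in $|s-c|$.*

*In particular, over $s\in J$, power is highest at $s=c$ and lowest exactly at $s=a$ and $s=b$.*

Under the null, the Wald process is stationary in log odds, and the sup-Wald statistic weights all candidate dates equally. It may therefore seem that breaks with equal noncentrality should be detected equally often. Theorem 3.1 says that they are not. Intuitively, a break raises the Wald process on both sides of its date, and a test can use only the part of that increase that falls inside $J$.

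With asymmetric trimming, the most favorable date for the sup-Wald test is the one whose odds are the geometric mean of the odds of the two boundaries. With symmetric trimming, the two channels described in the introduction work in the same direction.

**Corollary 3.1.** *Under Assumptions 1 and C with $c=0$, power against a break of fixed size $\delta\neq0$ is strictly decreasing in $|\pi_0-1/2|$.*

### 3.3 What Does Trimming Buy?

Widening the trimming interval raises the critical value. It also lets the test use more of the signal, so the net effect on power is not obvious. By stationarity, the range of the sup-Wald power function over $J$ depends on $J$ only through its length $L=b-a$. The next result signs the effect of $L$ on both ends of that range.

**Theorem 3.2.** *Under Assumption 1, consider two sup-Wald tests with the same null rejection probability $\alpha\in(0,1)$ and with trimming intervals of lengths $L<L'$. For every $\lambda>0$, both $\min_{s\in J}\beta(s,\lambda)$ and $\max_{s\in J}\beta(s,\lambda)$, each taken over the test's own interval, are strictly larger for the test with length $L$.*

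Theorem 3.2 compares the worst case with the worst case and the best case with the best case. It does not claim that the narrower test is more powerful at every fixed date.

## 4 Power Guarantees That Allow for Gradual Change

### 4.1 Least and most favorable monotone paths

Coefficients rarely move in one jump. We now allow any path that does not reverse direction.

**Assumption M (Monotone Path).** In some orthonormal basis of $\mathbb R^p$, each coordinate of $\eta$ is a monotone function.

Different coordinates may move in different directions and at different times. We measure the *strength* of a path by

$$\lambda(\eta)=\max_{t\in J}|\mu(t)|^2.$$

This is the largest noncentrality that a known-date test attains over the candidate dates. For a single break inside $J$, it equals the noncentrality defined above.

**Theorem 4.1.** *Suppose that Assumptions 1, C and M hold and that $\lambda(\eta)=\lambda>0$.*

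*(a) Power against $\eta$ is at least $\beta(a,\lambda)$. A single break at either trimming boundary attains this bound.*

*(b) Suppose also that $\eta$ is a fixed unit vector times a monotone scalar function. Then power is at most the power against that vector times*

$$f^*(u)=\sqrt\lambda\times\begin{cases}-\sqrt{(1-\pi_a)/\pi_a},&u<\pi_a,\\[2pt] \dfrac{2u-1}{2\sqrt{u(1-u)}},&\pi_a\le u\le\pi_b,\\[6pt] \sqrt{\pi_b/(1-\pi_b)},&u>\pi_b,\end{cases}$$

*where $\pi_a$ and $\pi_b$ are the trimming fractions. The path $f^*$ is monotone and has strength $\lambda$.*

Part (a) answers the question in Section 2. The power against one break at the trimming boundary is a valid lower bound for every monotone path of the same strength, and no larger bound is valid. By Theorem 3.2, this guarantee falls strictly when the sup-Wald test searches over more dates. Part (b) says that the most favorable path is the one that is equally visible at every candidate date.

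### 4.2 The standard tests are not maximin

Because power is lowest only at the two boundaries, a test can improve its worst case by shifting attention toward them.

**Corollary 4.1.** *Under Assumptions 1 and C, fix $\lambda>0$. There is a randomized test with the same null rejection probability whose minimum power over single breaks in $J$ with noncentrality $\lambda$ is strictly larger than $\beta(a,\lambda)$. The same holds for its minimum power over all paths that satisfy Assumption M and have strength $\lambda$.*

The test in the proof mixes the original test with one that uses only $R(a)$ and $R(b)$. We do not characterize the maximin test itself.

## 5 Extensions

### 5.1 Tests without trimming

The statistic of Nyblom (1989) has the integral form with $g(r)=r^2$ and $w=\pi^2(1-\pi)^2$. The squared CUSUM statistic of Ploberger and Krämer (1992) has the maximum form with $w=\pi(1-\pi)$. Both take $J=\mathbb R$, and both are increasing limits of symmetrically trimmed statistics that satisfy Assumption C. Theorem 3.1 holds at every critical value, so we can pass to the limit. At fixed noncentrality, the power of either test is nonincreasing in $|\pi_0-1/2|$.

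### 5.2 Threshold models

The index need not be time. In a test for a shift at an unknown value of a continuous covariate (Hansen, 1996), the role of $\pi$ is played by the quantile of that covariate. Our results apply whenever the limit in Assumption 1 holds with this interpretation. The least favorable monotone response is then a jump at the most extreme quantile considered.

### 5.3 Finite samples

With $n$ independent normal observations of known variance, the standardized contrasts are the values of $X$ at $\pi=j/n$. Lemma A.3 is proved on finite grids, so the reduction from monotone paths to single breaks is exact in that model. Theorem 3.1 does not carry over by the same argument, because the grid $j/n$ is not preserved by reflections in log odds. We leave the finite-sample ordering of dates open. Our results also do not address the loss of power that variance estimation can cause under nonlocal alternatives (Vogelsang, 1999).

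## Appendix A: Proofs of Main Results

Throughout, $\mathbb E_0$ denotes expectation under the null, and $\phi(R)=\mathbf 1\{T(R)>k\}$. We use three standard facts.

1. Under the null, $R$ is a stationary, reversible Feller process with continuous paths. This holds because $Z$ has these properties and its transition law commutes with rotations.
2. Consequently, given $R(m)=r$, the processes $u\mapsto R(m-u)$ and $u\mapsto R(m+u)$, for $u\ge0$, are independent and have the same law. We denote that law by $P_r$.
3. On a compact interval, $Z$ has full support in the continuous functions, since it is a rescaled and time-changed Brownian motion. Hence $R$ lies in any given uniform neighborhood of a nonnegative continuous function with positive probability.

Under Assumption C, $T$ is continuous in the uniform norm on $J$, nondecreasing in its argument, and invariant under the reflection $t\mapsto 2c-t$.

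### A.1 Preliminary Lemmas

**Lemma A.1.** *For $\lambda>0$, let $\ell(r)=e^{-\lambda/2}\,\mathbb E[\cosh(\sqrt\lambda\,r\,\omega_1)]$, where $\omega$ is uniform on the unit sphere of $\mathbb R^p$. The function $\ell$ is continuous and strictly increasing on $[0,\infty)$. Under a single break with date $s$ and noncentrality $\lambda$, every bounded measurable $F$ satisfies*

$$\mathbb E[F(R)]=\mathbb E_0[F(R)\,\ell(R(s))].$$

*Proof.* The mean in (3.1) is the covariance of $Z(t)$ with $v^\top Z(s)$. The Cameron–Martin formula therefore gives

$$\mathbb E[F(R)]=\mathbb E_0\big[F(R)\exp(v^\top Z(s)-\lambda/2)\big].$$

Rotating $Z$ changes neither its law nor $R$, so the right side is the same for all $v$ of length $\sqrt\lambda$. Averaging over these $v$ gives the formula. The properties of $\ell$ follow from those of $\cosh$. ∎

Now let $U$ and $V$ be continuous paths on $[0,\infty)$ with $U(0)=V(0)$, and fix $d>0$. Define

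$$u_-=\sup\{u\le d:U(u)=V(u)\},\qquad u_+=\inf\{u\ge d:U(u)=V(u)\},$$

where $u_+$ may be infinite. Let $\Theta$ exchange $U$ and $V$ between $u_-$ and $u_+$ and leave them unchanged elsewhere. The map $\Theta$ is an involution, and it exchanges $U(d)$ and $V(d)$.

**Lemma A.2.** *If $U$ and $V$ are independent with law $P_r$, then $\Theta(U,V)$ has the same law as $(U,V)$.*

*Proof.* The time $u_-$ is not a stopping time, so we approximate it. For $u\ge0$, let $\sigma_u$ be the first time at or after $u$ at which the paths meet. Let $\Gamma_u$ exchange the paths after $\sigma_u$, and do nothing if $\sigma_u=\infty$. By the strong Markov property, $\Gamma_u$ preserves the law of $(U,V)$. It also preserves the set of meeting times.

Fix $n$, and let $E_i=\{id/n\le u_-<(i+1)d/n\}$ for $i=0,\dots,n$. These events partition the sample space. They depend only on the meeting times, so they are invariant under every $\Gamma_u$. It follows that the map $\Theta_n$ equal to $\Gamma_d\circ\Gamma_{id/n}$ on $E_i$ preserves the law of $(U,V)$.

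On $E_i$, the map $\Theta_n$ exchanges the paths between $\sigma_{id/n}$ and $u_+$, and $u_--d/n<\sigma_{id/n}\le u_-$. Thus $\Theta_n$ and $\Theta$ differ only within distance $d/n$ of $u_-$, and there by at most $|U-V|$. The paths are continuous and meet at $u_-$, so $\Theta_n(U,V)\to\Theta(U,V)$ uniformly. The limit therefore has the same law. ∎

Let $\mathcal P$ be the set of functions $t\mapsto\int e^{-|t-s|/2}\Lambda(ds)$, where $\Lambda$ is a finite nonnegative measure on $\mathbb R$.

**Lemma A.3.** *Let $H$ be a continuous, nondecreasing functional of nonnegative continuous paths on $J$. Suppose that $\mu_j,\mu_j'\in\mathcal P$ and $\mu_j\ge\mu_j'$ on $J$, for $j=1,\dots,p$. Then $H(|Z+\mu|)$ is stochastically at least as large as $H(|Z+\mu'|)$.*

*Proof.* The coordinates of $Z$ are independent. We may therefore change one coordinate of the mean at a time and condition on the other coordinates of $Z$. The norm is nondecreasing in the absolute value of the remaining coordinate, so it suffices to treat $p=1$.

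Take a grid $a=t_1<\dots<t_N=b$, and let $\Sigma$ be the covariance matrix of $Z$ on the grid. Because $Z$ is Markov with positive correlations, $\Sigma^{-1}$ is tridiagonal with nonpositive off-diagonal entries.

Next, $\Sigma^{-1}\nu\ge0$ entrywise whenever $\nu$ is the restriction to the grid of an element of $\mathcal P$. By linearity, it suffices to check this for $\nu_i=e^{-|t_i-s|/2}$. In that case $\Sigma^{-1}\nu$ is the coefficient vector in the regression of $Z(s)$ on the grid values. If $t_i\le s\le t_{i+1}$, the only coefficients that can be nonzero are

$$\frac{\sinh((t_{i+1}-s)/2)}{\sinh((t_{i+1}-t_i)/2)}\qquad\text{and}\qquad\frac{\sinh((s-t_i)/2)}{\sinh((t_{i+1}-t_i)/2)}.$$

If $s\notin J$, the only nonzero coefficient is $e^{-\operatorname{dist}(s,J)/2}$, on the nearer endpoint. All of these are nonnegative.

For $\theta\in[0,1]$, let $Y$ be the vector of grid values of $Z+\theta\mu+(1-\theta)\mu'$. Its mean $\nu$ satisfies $h=\Sigma^{-1}\nu\ge0$. Given $|Y_i|=y_i$ for all $i$, the signs $\varepsilon_i=\operatorname{sign}(Y_i)$ have probability proportional to

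$$\exp\Big(\sum_{i<j}(-\Sigma^{-1})_{ij}\,y_iy_j\,\varepsilon_i\varepsilon_j+\sum_ih_iy_i\varepsilon_i\Big).$$

All coefficients in the exponent are nonnegative. Multiply this expression by $\varepsilon_i$, expand the exponential, and sum over $\varepsilon\in\{-1,1\}^N$. Every monomial in $\varepsilon$ sums to $0$ or $2^N$. Hence $\mathbb E[\varepsilon_i\mid |Y_1|,\dots,|Y_N|]\ge0$, which is Griffiths' first inequality.

Let $F$ on $[0,\infty)^N$ be smooth, bounded and nondecreasing, with bounded gradient. Then

$$\frac{d}{d\theta}\mathbb E[F(|Y_1|,\dots,|Y_N|)]=\sum_i\big(\mu(t_i)-\mu'(t_i)\big)\,\mathbb E\big[\partial_iF(|Y_1|,\dots,|Y_N|)\,\varepsilon_i\big]\ge0,$$

where the equality holds by dominated convergence, and the inequality holds by conditioning on the absolute values. By mollification, the comparison between $\theta=1$ and $\theta=0$ extends to every bounded, continuous, nondecreasing $F$.

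Finally, let $G$ be bounded, continuous and nondecreasing. Take $F$ to be $G\circ H$ applied to the linear interpolation of the grid values, and let the mesh tend to zero. Continuity of $H$ gives $\mathbb E[G(H(|Z+\mu|))]\ge\mathbb E[G(H(|Z+\mu'|))]$. ∎

### A.2 Proofs of Results in Section 3

#### Proof of Theorem 3.1

By Lemma A.1, power equals $\mathbb E_0[\phi(R)\ell(R(s))]$, which depends only on $s$ and $\lambda$. Part (a) holds because $\phi$ and the null law of $R$ are both invariant under reflection about $c$.

For part (b), take $c\le s<s'$. Put $m=(s+s')/2>c$ and $d=(s'-s)/2$, and fold the path at $m$:

$$U(u)=R(m-u),\qquad V(u)=R(m+u).$$

Then $U(d)=R(s)$ and $V(d)=R(s')$. Write $\Theta R$ for the path obtained by applying $\Theta$ to $(U,V)$ and unfolding. By Fact 2 and Lemma A.2, $\Theta R$ has the same null law as $R$. Therefore

$$\begin{aligned}\beta(s,\lambda)-\beta(s',\lambda)&=\mathbb E_0\big[\phi(R)\,\{\ell(U(d))-\ell(V(d))\}\big]\\&=\tfrac12\,\mathbb E_0\big[\{\phi(R)-\phi(\Theta R)\}\,\{\ell(U(d))-\ell(V(d))\}\big],\end{aligned}\tag{A.1}$$

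where the first equality holds by Lemma A.1, and the second holds because $\Theta$ preserves the law and exchanges $U(d)$ and $V(d)$.

*The integrand in (A.1) is nonnegative.* Extend $w$ by zero outside $J$, and write $w_\pm(u)=w(m\pm u)$. Because $m>c$, the point $m-u$ is at least as close to $c$ as $m+u$. Hence $w_-\ge w_+$.

Suppose that $U(d)>V(d)$. Then $U\ge V$ on the whole exchanged interval. At each point of that interval,

$$\max\{w_-U^2,\,w_+V^2\}=w_-U^2\ge\max\{w_-V^2,\,w_+U^2\}$$

and

$$\{w_-g(U)+w_+g(V)\}-\{w_-g(V)+w_+g(U)\}=(w_--w_+)\{g(U)-g(V)\}\ge0.$$

Nothing changes outside the interval, so $T(R)\ge T(\Theta R)$ for both forms of the statistic. Both factors in (A.1) are then nonnegative.

If $U(d)<V(d)$, the same argument applied to $\Theta R$ shows that both factors are nonpositive. If $U(d)=V(d)$, the integrand is zero.

*The integrand is positive with positive probability.* Let $r_y(t)=ye^{-t}$. The map $y\mapsto T(r_y)$ is continuous and increases strictly from $T(0)$ to infinity. Also $k>T(0)$, because $\alpha<1$. We can therefore choose $y>0$ such that

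$$T(r_{y'})<k<T(r_y),\qquad y'=ye^{-2(m-c)}.$$

Let $\tilde r(t)=r_y(2m-t)$. Then $\tilde r(t)=r_{y'}(2c-t)$, so $T(\tilde r)=T(r_{y'})<k$.

Choose $K\ge d$ with $J\subset[m-K,m+K]$. The function $\Delta(u)=r_y(m-u)-r_y(m+u)$ increases strictly from zero. Take $0<2\epsilon<\Delta(d)$, and consider the event that $|R-r_y|<\epsilon$ on $[m-K,m+K]$. By Fact 3, this event has positive probability.

On this event, $U>V$ on the interval $\{u\le K:\Delta(u)>2\epsilon\}$. That interval contains $d$, so $\Theta$ exchanges the paths throughout it. At every other $u\le K$, both $U(u)$ and $V(u)$ lie within $3\epsilon$ of both $r_y(m-u)$ and $r_y(m+u)$. Hence $|\Theta R-\tilde r|\le3\epsilon$ on $J$.

For small $\epsilon$, continuity of $T$ gives $\phi(R)=1$ and $\phi(\Theta R)=0$ on the event. Since $U(d)>V(d)$ and $\ell$ is strictly increasing, (A.1) is strictly positive. ∎

#### Proof of Corollary 3.1

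As $\pi_0$ moves toward $1/2$, the distance $|s|$ falls and $\lambda=|\delta|^2\pi_0(1-\pi_0)$ rises. The first change strictly raises power by Theorem 3.1. The second weakly raises it by Lemma A.3, applied with $v$ along a coordinate axis. ∎

#### Proof of Theorem 3.2

Let the two tests reject when the maximum of $R$ exceeds $\kappa$ and $\kappa'$, respectively. By stationarity, we may take their intervals to be nested. If $\kappa'\le\kappa$, the wider test rejects whenever the narrower one does, and by Fact 3 it rejects strictly more often. Since the levels are equal, $\kappa<\kappa'$.

For $0<D<D'$, let $M_D$ denote the maximum of a path over $[0,D]$, and define

$$q(r)=P_r(M_D\le\kappa),\qquad q'(r)=P_r(M_{D'}\le\kappa').$$

We first show that $q-q'$ changes sign at most once, from positive to negative. Define the events

$$E=\{M_D\le\kappa,\ M_{D'}>\kappa'\},\qquad F=\{M_D>\kappa,\ M_{D'}\le\kappa'\},$$

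so that $q(r)-q'(r)=P_r(E)-P_r(F)$.

Let $r<r'$, and let $U\sim P_r$ and $V\sim P_{r'}$ be independent. Suppose that $U\in F$ and $V\in E$. Then $U$ starts below $V$ and exceeds it by time $D$, so the paths first meet at a time $\sigma<D$. Up to that time, $U\le V\le\kappa$. After exchanging the paths at $\sigma$, the path started at $r$ lies in $E$, and the path started at $r'$ lies in $F$. The exchange preserves the joint law by the strong Markov property. Hence

$$P_r(F)\,P_{r'}(E)\le P_r(E)\,P_{r'}(F).$$

In particular, $q(r)<q'(r)$ implies $q(r')\le q'(r')$.

On $(\kappa,\kappa')$ we have $q=0$, while $q'>0$ on a subset of positive null probability by Fact 3. Thus $r_0=\inf\{r:q(r)<q'(r)\}$ is finite, with $q\ge q'$ below $r_0$ and $q\le q'$ above it.

By Theorem 3.1, the lowest power occurs at a boundary and the highest at the center. Given $R(s)=r$, the two null acceptance probabilities are $q(r)^j$ and $q'(r)^j$. For a boundary break, $j=1$ and $(D,D')=(L,L')$. For a central break, Fact 2 gives $j=2$ and $(D,D')=(L/2,L'/2)$.

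Let $\rho$ be the null law of $R(s)$. Equality of levels gives $\int(q^j-q'^j)\,d\rho=0$. By Lemma A.1, the type II error of the narrower test minus that of the wider test is

$$\int(q^j-q'^j)\,\ell\,d\rho=\int(q^j-q'^j)\,\{\ell-\ell(r_0)\}\,d\rho<0.$$

The inequality holds because the last integrand is nonpositive everywhere and is nonzero on a set of positive $\rho$-measure. ∎

### A.3 Proofs of Results in Section 4

#### Proof of Theorem 4.1

Rotations and coordinate sign changes of $\eta$ do not affect the law of $R$. We may therefore assume that each coordinate $\eta_j$ is nondecreasing. Almost everywhere, it equals a constant plus $\int\mathbf 1\{u>\pi_0\}\,\Xi_j(d\pi_0)$, for a finite nonnegative measure $\Xi_j$ on $(0,1)$. Constants do not affect $X$. By (3.1) and linearity,

$$\mu_j(t)=\int e^{-|t-s|/2}\,\Lambda_j(ds),\tag{A.2}$$

where $\Lambda_j$ is the image of $\sqrt{\pi_0(1-\pi_0)}\,\Xi_j(d\pi_0)$ under the log-odds map. In particular, $\mu_j\in\mathcal P$.

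For part (a), choose $t^*\in J$ with $|\mu(t^*)|^2=\lambda$. The triangle inequality in the exponent of (A.2) gives

$$\mu_j(t)\ge\mu_j(t^*)\,e^{-|t-t^*|/2}\qquad\text{for all }t\text{ and }j.$$

The right side is the mean under a single break with date $t^*$ and noncentrality $\lambda$. By Lemma A.3, power against $\eta$ is at least $\beta(t^*,\lambda)$. By Theorem 3.1, this is at least $\beta(a,\lambda)$. A single break at $a$ or $b$ with noncentrality $\lambda$ satisfies Assumption M and has strength $\lambda$, so the bound is attained.

For part (b), take the fixed unit vector to be the first coordinate vector. Then $0\le\mu_1\le\sqrt\lambda$ on $J$, and the other coordinates of $\mu$ vanish. The function $f^*$ jumps up by $\sqrt\lambda/(2\sqrt{u(1-u)})$ at $u=\pi_a$ and at $u=\pi_b$. Between them, its derivative is $\sqrt\lambda/(4\{u(1-u)\}^{3/2})$. Its measure in (A.2) therefore has mass $\sqrt\lambda/2$ at each of $a$ and $b$, and density $\sqrt\lambda/4$ on $J$. For $t\in J$,

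$$\tfrac12e^{-(t-a)/2}+\tfrac12e^{-(b-t)/2}+\tfrac14\int_a^be^{-|t-s|/2}\,ds=1.$$

Thus the mean under $f^*$ belongs to $\mathcal P$ and equals $\sqrt\lambda$ throughout $J$. The result follows from Lemma A.3. ∎

#### Proof of Corollary 4.1

The variable $\ell(R(a))+\ell(R(b))$ has a continuous null distribution. Choose $k^*>2\ell(0)$ so that

$$\phi^*=\mathbf 1\{\ell(R(a))+\ell(R(b))>k^*\}$$

has null rejection probability $\alpha$. Let $\beta^*(s)$ be its power against a single break with date $s$ and noncentrality $\lambda$.

Paths that are small at $a$ and $b$ and large in between have $\phi^*=0$ and $\phi=1$. By Fact 3, they have positive probability. Therefore

$$\beta^*(a)+\beta^*(b)-2\beta(a,\lambda)=\mathbb E_0\big[(\phi^*-\phi)\{\ell(R(a))+\ell(R(b))-k^*\}\big]>0,$$

where the equality uses Lemma A.1, Theorem 3.1(a) and the equality of levels. By reversibility, $\beta^*(a)=\beta^*(b)$, so both exceed $\beta(a,\lambda)$.

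The function $\beta^*$ is continuous by Scheffé's lemma, because $\ell(R(s))$ is continuous in $s$ and has null mean one. Hence there is a $\gamma>0$ such that $\beta^*\ge\beta(a,\lambda)+\gamma$ on neighborhoods of $a$ and $b$. By Theorem 3.1, there is a $\gamma'>0$ such that $\beta(s,\lambda)\ge\beta(a,\lambda)+\gamma'$ on the rest of $J$.

The test $(1-\epsilon)\phi+\epsilon\phi^*$ has null rejection probability $\alpha$. Its power is at least $\beta(a,\lambda)+\epsilon\gamma$ at dates in $J$ near the boundaries, and at least $(1-\epsilon)\{\beta(a,\lambda)+\gamma'\}$ elsewhere in $J$. For small $\epsilon>0$, both bounds exceed $\beta(a,\lambda)$.

Finally, Lemma A.3 applies to both component statistics. As in the proof of Theorem 4.1(a), the power of the mixed test against a monotone path is at least its power against a single break in $J$ with the same strength. ∎
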